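# Analytic saddle discs with free boundary are flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nitsche proved that an immersed disc of constant mean curvature which meets a sphere at a constant angle is a flat disc or a spherical cap. We show that, for real analytic discs, the equation can be replaced by the inequality $(\kappa_1-c)(\kappa_2-c)\le 0$ between the principal curvatures. In particular, an analytic disc of non-positive Gauss curvature with free boundary in a ball is flat. This is false for $C^\infty$ discs. The result follows from a sharp four vertex theorem for surfaces bounded by lines of curvature.

*Mathematics Subject Classification:* 53A05, 53A10, 53C42.

## 1. Introduction

By a theorem of Nitsche [Ni], flat discs and spherical caps are the only immersed discs of constant mean curvature in $\mathbb R^3$ that meet a sphere at a constant angle along their boundary. His proof uses the holomorphicity of the Hopf differential. A surface of constant mean curvature $c$ also satisfies *Alexandrov's inequality*
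$$(\kappa_1-c)(\kappa_2-c)\le 0, \tag{1.1}$$
where $\kappa_1\geq\kappa_2$ are its principal curvatures. For $c=0$, this only says that the surface is *saddle*. We ask whether (1.1) alone implies Nitsche's conclusion, and answer this in both the analytic and the smooth category.

Throughout, a compact immersed surface is called *real analytic* if it is a domain in a larger real analytic immersed surface. Inequality (1.1) is imposed only on the compact surface itself. All surfaces are connected and oriented.

**Theorem 1.1.** *Let $\Sigma$ be a real analytic compact disc immersed in $\mathbb R^3$ that satisfies (1.1) for some $c\in\mathbb R$. Assume that $\Sigma$ meets a sphere or a plane along $\partial\Sigma$ at a constant angle in $(0,\pi)$. Then $\Sigma$ is a flat round disc or a spherical cap.*

Analyticity cannot be weakened to smoothness: Section 3 gives a non-flat $C^\infty$ saddle disc in the unit ball that meets the unit sphere orthogonally. Pieces of catenoids show that the topological hypothesis is needed. Caps of rotational ellipsoids show that (1.1) is needed.

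The boundary condition enters only through the fact that $\partial\Sigma$ is a *line of curvature*. By this we mean a regular curve whose tangent is everywhere an eigenvector of the shape operator. It may pass through umbilics, or consist of them.

We can also allow corners. We say that $\partial \Sigma$ is *piecewise analytic* if it is a finite union of regular arcs, each analytic up to and including its endpoints, with interior angles in $(0,2\pi)$ at the vertices. A vertex is *convex* if its angle is less than $\pi$.

**Theorem 1.2.** *Let $\Sigma$ be a real analytic compact surface immersed in $\mathbb R^3$ that satisfies (1.1) and is not totally umbilic. Assume that its boundary is non-empty, piecewise analytic and made of lines of curvature. Then $\partial \Sigma$ has at least $4\chi(\Sigma)$ convex vertices.*

Equality holds for a rectangle bounded by meridians and parallels of a catenoid.

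The proof is an index count for the *principal cross field*, that is, the unordered pair of principal directions. Umbilics need not be isolated. Following Gálvez, Mira and Tassi [GMT], we extend the cross field across the curves of umbilics, which leaves finitely many singularities. The difficulty lies at the singularities on $\partial\Sigma$. There (1.1) is known only on one side of the boundary, and no equation is available to reflect the surface. We obtain an exact formula for the rotation of the cross field across a sector. We then exclude the one remaining configuration of positive index by showing that it forces a segment of umbilics to enter the surface.

Section 2 relates the theorems to earlier work, and Section 3 contains the smooth example. Section 4 studies analytic saddle functions on planar sectors. Section 5 applies this to the principal cross field and proves both theorems.

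## 2. Discussion of the result

Nitsche's theorem was extended to space forms by Ros and Souam [RS], and to free boundary discs of higher codimension by Fraser and Schoen [FS]. Finn and McCuan [FM] and Choe [Ch] treated constant mean curvature discs with corners. In particular, Choe proved that such a disc is totally umbilic if it is bounded by lines of curvature and has at most three convex vertices. He requires less regularity at the vertices than we do. Damasceno and Elbert [DE] gave a version for positive constant extrinsic curvature. Recently, Espinar [Es] proved the spherical cap conjecture for immersed discs by showing that the boundary circle is a line of curvature and then applying Nitsche's argument.

These results all use an elliptic equation, which makes umbilics isolated and determines their index. Theorem 1.1 uses none. Indeed, (1.1) holds for some $c$ exactly when $\max\kappa_2\le\min\kappa_1$. So the theorem says that every analytic capillary disc other than a flat disc or a spherical cap has two points $p,q$ with
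$$\kappa_2(p)>\kappa_1(q).$$
It therefore applies to every Weingarten relation $W(\kappa_1,\kappa_2)=0$ such that $W$ strictly increases when both of its arguments do. No regularity or non-degeneracy of $W$ is needed. For the opposite sign of the Gauss curvature, Ghomi and Xiong [GX] obtained convexity of free boundary hypersurfaces, also without an equation.

For closed surfaces, uniqueness under (1.1) goes back to Alexandrov [Al], who proved that an analytic ovaloid satisfying it is round. Martinez-Maure [MM] showed that this fails in class $C^2$. The work closest to ours is [GMT], which shows that analytic saddle spheres in $\mathbb S^3$ are totally geodesic. We use three of its ideas:

1. dividing the Hessian by its order of vanishing along a curve of umbilics;
2. comparing the principal directions with the gradient of a directional derivative;
3. joining totally geodesic sheets by a saddle neck to build smooth examples.

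The interior case of Theorem 4.1 below is also due to [GMT]. We include it because it costs only a few lines. The new part is the case of a sector. For a related use of index arguments in non-elliptic overdetermined problems, see [GM].

Theorem 1.2 also bears on a statement of Pogorelov: on a saddle surface homeomorphic to the plane, a closed asymptotic curve should bound a planar region. Ni, Zhang and Zhang [NZZ] disproved this with the analytic graph $z=x^4-y^4$. By Theorem 1.2, the statement becomes true for analytic surfaces if the asymptotic curve is replaced by a simple closed analytic line of curvature.

The question treated here is the boundary form of Alexandrov's uniqueness problem. We have not seen it recorded as a conjecture, and we know of no earlier answer, even for $c=0$. Our smooth example has self-intersections, and we do not decide whether an embedded one exists.

## 3. Smooth saddle discs in the unit ball

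Let $\gamma(s)$ be a smooth convex curve in the $(x,y)$-plane, formed by the two rays $\{y=\pm1,\ x\le 3\}$ and an arc in $\{3\le x\le 4\}$. Let $s$ be its arc length, $n(s)$ its outer unit normal and $k(s)\ge0$ its curvature.

Let $(\rho(t),z(t))$ be a smooth convex unit speed curve, formed by the two rays $\{z=\pm1,\ \rho\ge1\}$ and an arc in $\{0\le\rho\le1\}$. Then $\rho''\ge0$. The surface
$$\Psi(s,t)=\big(\gamma(s)+\rho(t)n(s),\,z(t)\big)$$
has metric $(1+\rho k)^2ds^2+dt^2$. Its Gauss curvature is therefore
$$K=-\frac{\rho''k}{1+\rho k}\le0,$$
and $K<0$ somewhere. The surface consists of the planes $z=\pm1$, each with a convex slot removed, together with a neck joining the edges of the two slots. The neck lies in $\{x\le5,\ |y|\le2,\ |z|\le1\}$. In the region $x<3$, the surface is ruled by lines parallel to the $x$-axis.

On the half-space $x>0$, apply the projective transformation
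$$\Phi(x,y,z)=\frac1x\,(1,y,z)=(X_1,X_2,X_3).$$
It preserves the sign of $K$, and it takes lines parallel to the $x$-axis to rays from the origin. It takes the planes $z=\pm1$ into the planes $\Pi_\pm=\{X_3=\pm X_1\}$. In the slab $0<X_1<1/5$, the image surface coincides with $\Pi_+\cup\Pi_-$. So we can continue its two sheets by the half-planes $\Pi_\pm\cap\{X_1\le0\}$. This gives a smooth immersed saddle surface.

Only the part of the neck with $x\ge3$ fails to be ruled by rays from the origin, and there $|\Phi|\le\sqrt6/3<1$. Hence the surface meets the unit sphere orthogonally.

Let $\Sigma$ be its part in the closed unit ball. It consists of two flat unit discs, each with one notch cut in from its boundary, and a rectangular piece of the neck. Two opposite sides of the rectangle are attached along the edges of the notches. Thus $\Sigma$ is a $C^\infty$ immersed saddle disc with free boundary in the ball, and it is not flat.

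## 4. Analytic saddle functions on sectors

We use two standard facts from real analytic geometry; see [Lo].

* **Half-branches.** Near the origin of $\mathbb R^2$, the zero set of a non-zero analytic function, with the origin removed, is a finite union of disjoint regular analytic arcs. Each of these *half-branches* is parametrized by an analytic curve starting at the origin. It has a limiting tangent there, and it meets each small circle about the origin exactly once, at an angle that tends to $\pi/2$.
* **Curve selection.** If a set defined by finitely many analytic equations and inequalities accumulates at the origin, then it contains $\gamma((0,\varepsilon))$ for some non-constant analytic curve $\gamma$ with $\gamma(0)=0$.

In this section $S$ is either a closed disc centered at the origin or a *sector*. A sector is a closed region bounded by two regular analytic arcs $\Gamma_0,\Gamma_1$ issuing from the origin. It lies counterclockwise from $\Gamma_0$ to $\Gamma_1$ and has angle $\alpha\in(0,2\pi)$. We shrink neighborhoods of the origin whenever needed. We write $C_r$ for the part of the circle of radius $r$ that lies in $S$, oriented counterclockwise.

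Let $G$ be an analytic Riemannian metric that is Euclidean at the origin. Angles are measured with $G$, relative to a fixed positive orthonormal frame that is the standard one at the origin. They differ from Euclidean angles by $o(1)$ as $r\to0$.

A non-zero symmetric form with non-positive determinant has two distinct eigenlines with respect to $G$. We call this unordered pair its *cross*. The *rotation* of a cross field along a path is the change in the angle of one of its lines, followed continuously.

**Theorem 4.1.** *Let $h\not\equiv0$ be analytic near the origin, with $h(0)=0$, $\nabla h(0)=0$ and $\det D^2h\le0$ on $S$. If $S$ is a sector, assume that $D^2h(T,\cdot)$ is a multiple of $G(T,\cdot)$ along each $\Gamma_i$, where $T$ is the tangent of $\Gamma_i$. Then:*

1. *The cross field of $D^2h$ extends analytically to $S\setminus\{0\}$ near the origin. Along $\Gamma_i$ it contains the tangent line.*
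2. *Its rotation along $C_r$ has a limit $\Delta$ as $r\to0$.*
3. *If $S$ is a disc, then $\Delta\le0$.*
4. *If $S$ is a sector, then $\Delta\le\alpha-\pi/2$. If moreover $\alpha\ge\pi$, then $\Delta\le\alpha-\pi$.*

The proof occupies the rest of this section. We call a point *flat* if $D^2h=0$ there.

**Lemma 4.2.** *The line spanned by $D^2h$ in the space of symmetric forms extends analytically to a punctured neighborhood of the origin. On a half-branch of flat points, it is spanned by a rank one form whose kernel is tangent to the half-branch. Consequently, item 1 holds.*

*Proof.* The flat points form a proper analytic subset. On each of its half-branches $\nabla h$ is constant, hence zero, and so $h=0$ there too. Let $k\ge3$ be the lowest order of a partial derivative of $h$ that does not vanish identically on the half-branch. Near the origin, this derivative has no zeros on the half-branch. So, around any point of the half-branch,
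$$h=f^kw,\qquad w\neq0, \tag{4.1}$$
where $f$ is a local defining function of the half-branch. Then
$$D^2h=f^{k-2}\big(k(k-1)\,w\,df\otimes df+O(f)\big),$$
and $f^{2-k}D^2h$ spans the required extension.

On $S$ the extended form is non-zero and has non-positive determinant, so its cross is well defined and analytic. This cross contains the tangent of $\Gamma_i$: by hypothesis if $\Gamma_i$ is not flat, and by the formula above if it is. $\square$

We write $A$ for a local non-vanishing generator of the line in Lemma 4.2, and $L$ for the associated $G$-symmetric endomorphism.

A unit vector $\nu\in\mathbb R^2$ is called *admissible* if:

* (a) it is not tangent at the origin to any half-branch of $\{\nabla h=0\}$;
* (b) the line $\nu^\perp$ meets the set of critical values of the map $\nabla h$ in a set of length zero;
* (c) it is neither tangent nor normal to $\Gamma_0$ or $\Gamma_1$ at the origin.

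By Sard's theorem and Fubini's theorem in polar coordinates, almost every $\nu$ is admissible. For such $\nu$, we put
$$g=\langle\nabla h,\nu\rangle.$$
Note that $g$ vanishes at the origin and at all flat points near it.

**Lemma 4.3.** *In a punctured neighborhood of the origin:*

1. *$dg$ vanishes only at flat points, and $L\nu$ never vanishes.*
2. *Around each zero of $g$ we have $g=f^j\tilde w$, with $j\ge1$ and $\tilde w\ne0$, where $f$ defines the half-branch through that zero.*
3. *Where $g\ne0$, the form $g\,dg$ is not a non-positive multiple of $dr$.*

*Proof.* Suppose that $\{dg=0,\ D^2h\ne0\}$ accumulates at the origin, and select a curve $\gamma$ in it. Along $\gamma$ we have $g=0$ and $\ker D^2h=\mathbb R\nu$. So $\nabla h\circ\gamma$ is a continuous path of critical values inside $\nu^\perp$. By (b), it is constantly zero. Differentiating gives $\gamma'\in\ker D^2h=\mathbb R\nu$, which contradicts (a).

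This proves the first two assertions away from flat points. On a flat half-branch, (a) gives $df(\nu)\ne0$ near the origin. Both assertions then follow from (4.1), with $j=k-1$.

For the third assertion we use an argument of Milnor [Mi, §3]. If it failed at points accumulating at the origin, we could select a curve of such points. Along this curve, both $g^2$ and $r^2$ have positive derivative for small positive values of the parameter. This is a contradiction. $\square$

Let $z$ be the number of half-branches of $\{g=0\}$ in the interior of $S$. For a sector, we also define the following quantities.

* $\sigma_i\in(-\pi/2,\pi/2)\setminus\{0\}$ is the angle from the initial tangent of $\Gamma_i$ to the line $\mathbb R\nu$.
* $p\in\{0,1,2\}$ is the number of half-lines of $\nu^\perp$ inside the tangent sector of $S$.
* $b_0=1$ if $g\equiv0$ on $\Gamma_0$ and $\sigma_0>0$. Otherwise $b_0=0$.
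* $b_1=1$ if $g\equiv0$ on $\Gamma_1$ and $\sigma_1<0$. Otherwise $b_1=0$.

As a half-line turns counterclockwise, the angle from it to $\mathbb R\nu$ decreases at unit speed, and jumps by $\pi$ each time the half-line crosses $\nu^\perp$. Hence
$$\sigma_0-\sigma_1=\alpha-\pi p. \tag{4.2}$$

**Lemma 4.4.** *The limit $\Delta$ exists. For every admissible $\nu$,*
$$\Delta=\pi-\frac\pi2\,z\quad\text{for a disc},\qquad \Delta=\alpha-\frac\pi2\,(p+z+b_0+b_1)\quad\text{for a sector}. \tag{4.3}$$

*Proof.* We compute in two ways the rotation along $C_r$ of the continuous line field $\ell=\mathbb R\,L\nu$.

*First computation.* Where $g\ne0$, the line $\ell$ is spanned by $Y=g\,\nabla^Gg$. By Lemma 4.3(3), the angle $\psi$ from $\nabla^Gr$ to $Y$ is continuous there, with values in $(-\pi,\pi)$.

By Lemma 4.3(2), at a zero of $g$ the unit vector $Y/|Y|$ has two one-sided limits. They are the unit normals of the half-branch, each pointing away from it. So $\psi$ tends to $-\pi/2+o(1)$ just before the zero and to $\pi/2+o(1)$ just after it, and the jump is exactly $\pi$.

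Let $\psi_0,\psi_1$ be the one-sided limits of $\psi$ at the endpoints of $C_r$. For a sector we obtain
$$\operatorname{rot}(\ell)=\alpha+\psi_1-\psi_0-\pi z+o(1). \tag{4.4}$$
For a disc we obtain $\operatorname{rot}(\ell)=2\pi-\pi z$.

*Second computation.* Let $e_1,e_2$ be orthonormal eigenvectors of $L$, with eigenvalues $k_1,k_2$, and write $\nu=\nu_1e_1+\nu_2e_2$. The line $\ell'$ spanned by $\nu'=\nu_1e_1-\nu_2e_2$ depends only on $\nu$ and the cross. It is the reflection of $\mathbb R\nu$ in either line of the cross. So its rotation is $2\Delta(r)+o(1)$, where $\Delta(r)$ is the rotation of the cross along $C_r$.

Since $k_1k_2\le0$ and $L\nu\ne0$, we have
$$G(L\nu,\nu')=k_1\nu_1^2-k_2\nu_2^2\ne0 .$$
Thus the angle $\delta$ from $\ell'$ to $\ell$ is a continuous function with values in $(-\pi/2,\pi/2)$. For a disc, this already gives (4.3). For a sector, let $\delta_0,\delta_1$ be the values of $\delta$ at the endpoints. Then (4.4) gives
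$$2\Delta(r)=\alpha+(\psi_1-\delta_1)-(\psi_0-\delta_0)-\pi z+o(1). \tag{4.5}$$

*The endpoint terms.* On $\Gamma_i$, choose $e_1$ to be the unit tangent pointing away from the origin, and take $(e_1,e_2)$ positive. The angle from $e_1$ to $\ell'$ is then $-\sigma_i+o(1)$.

Suppose first that $g\not\equiv0$ on $\Gamma_i$. Then $g^2$ increases along $\Gamma_i$, so $G(Y,e_1)>0$. Hence the angle $\vartheta$ from $e_1$ to $Y$ lies in $(-\pi/2,\pi/2)$. The vector $Y$ is a multiple of $k_1\nu_1e_1+k_2\nu_2e_2$, and $k_1k_2\le0$, so $\vartheta\sigma_i\le0$. It follows that $\delta_i=\vartheta+\sigma_i+o(1)$, with no additional multiple of $\pi$. Since $\psi_i=\vartheta+o(1)$, we get
$$\psi_i-\delta_i=-\sigma_i+o(1).$$

Suppose now that $g\equiv0$ on $\Gamma_i$. Then $\ell=\mathbb Re_2$, and so
$$\delta_i=\sigma_i-\frac\pi2\operatorname{sign}\sigma_i+o(1).$$
Moreover, $\psi_i=\pi/2+o(1)$ if $i=0$, and $\psi_i=-\pi/2+o(1)$ if $i=1$.

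In all cases, therefore,
$$\psi_0-\delta_0=-\sigma_0+\pi b_0+o(1),\qquad \psi_1-\delta_1=-\sigma_1-\pi b_1+o(1).$$
Substituting in (4.5) and using (4.2) proves (4.3). $\square$

It remains to produce zeros of $g$. Usually they come from a change of sign of its leading term. The next lemma handles the case in which there may be no such change.

**Lemma 4.5.** *Assume that $h=ax^n+O(r^{n+1})$, with $a\ne0$ and $n\ge2$, and that $\det D^2h\le0$ on a triangle $\mathcal T=\{|x|\le y\le y_1\}$. Let $\nu$ be admissible and not vertical. Then the zeros of $g$ in $\mathcal T\setminus\{0\}$ accumulate at the origin.*

*Proof.* Suppose not. After decreasing $y_1$, the function $g$ has no zeros in $\mathcal T\setminus\{0\}$. By Lemma 4.3(1), it has no critical points there either. Rescaling $g$, and changing the sign of $h$ if needed, we may assume that
$$g=h_x+\varepsilon h_y>0\quad\text{on }\mathcal T\setminus\{0\}$$
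for some constant $\varepsilon$.

We first claim that, in $\mathcal T$ near the origin,
$$|h_y|\le C\,g^{\,n/(n-1)}. \tag{4.6}$$
This holds on the two sides $y=|x|$, because there $|h_y|\le C|x|^n$ and $g\ge |x|^{n-1}/C$.

Let $q$ be an interior point of $\mathcal T$ such that $g(q)$ is less than the minimum of $g$ on the top side. Consider the orbit through $q$ of the vector field $(-g_y,g_x)$. While it stays in $\mathcal T$, it lies in a compact part of a level set of $g$ that contains no critical point. If a half-orbit stayed in $\mathcal T$ forever, it would therefore be periodic, and it would enclose a critical point of $g$. This is impossible. So the orbit reaches $\partial\mathcal T$ in both directions, and it must do so on the sides $y=|x|$.

The derivative of $h_y$ along the orbit is
$$g_xh_{yy}-g_yh_{xy}=\det D^2h\le0.$$
Hence $h_y(q)$ lies between the values of $h_y$ at the two exit points. At both of them $g=g(q)$, so (4.6) follows.

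By (4.6), there is $y_2>0$ such that, on $\mathcal T\cap\{0<y\le y_2\}$,
$$0<g\le2h_x,\qquad |h_y|\le C\,h_x^{\,n/(n-1)}. \tag{4.7}$$

For small $\eta>0$ and $\eta\le y\le y_2$, put
$$M(y)=\eta^{-n}\max_{|x|\le\eta}|h(x,y)|.$$
All constants below are independent of $\eta$. Since $h=O(r^n)$, we have $M(\eta)\le C_0$.

On $[-\eta,\eta]$, the function $h(\cdot,y)$ differs from its Taylor polynomial of degree $n-1$ by $O(\eta^n)$, and their derivatives differ by $O(\eta^{n-1})$. All norms on the space of such polynomials are equivalent. After rescaling the interval, this gives
$$|h_x(x,y)|\le C\eta^{n-1}\big(1+M(y)\big)\qquad\text{for }|x|\le\eta. \tag{4.8}$$
By (4.7), and since $n/(n-1)\le2$, we get $|h_y|\le C\eta^n(1+M)^2$ for $|x|\le \eta$. Integrating in $y$,
$$M(y)\le C_0+C\int_\eta^y\big(1+M(s)\big)^2\,ds.$$
So $M\le C_0+1$ on $[\eta,y_3]$, for some $y_3>0$ independent of $\eta$. Letting $\eta\to0$ in (4.8), we find that $h_x(0,y)=0$ for $0<y\le y_3$. This contradicts (4.7). $\square$

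*End of the proof of Theorem 4.1.* Items 1 and 2 are already proved. Let $P$ be the non-zero homogeneous part of lowest degree $n\ge2$ in the expansion of $h$. By (4.3), it suffices in each case to find one suitable admissible $\nu$. Recall that every non-empty open set of directions contains admissible ones.

*The disc.* We need $z\ge2$. Suppose that $\nabla P$ takes two linearly independent values. Then, for an open set of directions $\nu$, the polynomial $\langle\nabla P,\nu\rangle$ takes both signs. So does $g$ on every small circle, and $z\ge2$.

Otherwise $P=ax^n$ after a rotation. Lemma 4.5, applied to $\mathcal T$ and to $-\mathcal T$, gives two distinct half-branches of $\{g=0\}$. This proves item 3.

*A sector with $\alpha\ne\pi$.* If $\alpha<\pi$, choose $\nu$ so that one half-line of $\nu^\perp$ lies inside the tangent sector. Then $p=1$. If $\alpha>\pi$, choose $\nu$ so that both half-lines do. Then $p=2$. In either case, (4.3) gives item 4.

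*A sector with $\alpha=\pi$.* Now $p=1$, and we need $z+b_0+b_1\ge1$. Rotate the coordinates so that the tangent sector is $\{y\ge0\}$.

If $\nabla h\equiv0$ on $\Gamma_0$, choose $\nu$ with $\sigma_0>0$. Then $b_0=1$ and we are done.

Otherwise, let $\gamma(t)$ be a regular analytic parametrization of $\Gamma_0$ with $\gamma(0)=0$, and write
$$\nabla h(\gamma(t))=t^kv+O(t^{k+1}),\qquad v\ne0,\quad k\ge1.$$
The derivative of the left side is $D^2h\,\gamma'$. By hypothesis it is a multiple of $G\gamma'$, which tends to a non-zero horizontal vector. Hence $v$ is horizontal.

If $P_y\not\equiv0$, choose a unit vector $\omega$ in the open upper half-plane with $P_y(\omega)\ne0$. Then $v$ and $\nabla P(\omega)$ are linearly independent. So, for an open set of directions $\nu$,
$$\langle v,\nu\rangle>0>\langle\nabla P(\omega),\nu\rangle.$$
For these directions, $g$ changes sign on $C_r$ between $\Gamma_0$ and the point $r\omega$. Thus $z\ge1$.

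If $P_y\equiv0$, then $P=ax^n$. For small $y_1$, the set $\mathcal T\setminus\{0\}$ lies in the interior of $S$. Lemma 4.5 then gives $z\ge1$. This completes the proof. $\square$

## 5. Topological index of the principal cross field

Let $\Sigma$ be as in Theorem 1.2, with immersion $X$ and unit normal $N$. For $q\in\partial\Sigma$, let $\alpha_q$ be the interior angle at $q$, so that $\alpha_q=\pi$ if $q$ is not a vertex.

**Theorem 5.1.** *Every $q\in\Sigma$ has a punctured neighborhood in $\Sigma$ to which the principal cross field extends analytically, and the extension contains the tangent line of $\partial\Sigma$. Let $\Delta_q$ be its limiting rotation along small positively oriented circles or arcs around $q$. Then:*

1. *$\Delta_q\le0$ if $q$ is an interior point;*
2. *$\Delta_q+\pi-\alpha_q\le\pi/2$ if $q$ is a convex vertex;*
3. *$\Delta_q+\pi-\alpha_q\le0$ at every other boundary point.*

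*Proof.* If $q$ is not an umbilic, the cross field is analytic at $q$, so $\Delta_q=0$. If in addition $q\in\partial\Sigma$, then $\alpha_q$ is a positive multiple of $\pi/2$. The three assertions follow in this case.

Let $q$ be an umbilic. By (1.1), $\kappa_1=\kappa_2=c$ at every umbilic of $\Sigma$. We construct a function $h$ and a metric $G$ to which Theorem 4.1 applies.

If $c=0$, write the surface as the graph of a function $h$ over its tangent plane at $q$, and let $G$ be the first fundamental form. The second fundamental form is a non-zero multiple of $D^2h$.

If $c\ne0$, the Gauss map is a local diffeomorphism at $q$. After a rotation of $\mathbb R^3$, we can take analytic coordinates centered at $q$ in which
$$N=\frac{(x,y,1)}{W},\qquad W=\sqrt{1+x^2+y^2}.$$
Define
$$Z=X+\frac Nc,\qquad h=\langle Z,(x,y,1)\rangle,\qquad G=\langle dN,dN\rangle.$$
Since $dZ$ is orthogonal to $N$, we have $\nabla h=(Z_1,Z_2)$, and hence
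$$D^2h=W\,\langle dZ,dN\rangle.$$
So the principal directions are eigendirections of $D^2h$ with respect to $G$, with eigenvalues
$$\frac{W(\kappa_i-c)}{c\,\kappa_i},\qquad i=1,2.$$
Note that $\kappa_1\kappa_2>0$ near $q$.

In both cases the following hold:

* $G$ is Euclidean at the origin, and is proportional there to the first fundamental form;
* $\det D^2h\le0$ on $\Sigma$;
* the umbilics of $\Sigma$ are the flat points of $h$;
* the principal cross field is the cross field of $D^2h$.

The function $h$ is not affine, because $\Sigma$ is analytic, connected and not totally umbilic. We subtract its affine part. The boundary arcs are lines of curvature, so they satisfy the hypothesis of Theorem 4.1. Angles at $q$ and limiting rotations are the same for $G$ as for the first fundamental form. The result now follows from Theorem 4.1. $\square$

**Corollary 5.2 (Theorem 1.2).** *The number $V$ of convex vertices of $\partial\Sigma$ satisfies $V\ge4\chi(\Sigma)$.*

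*Proof.* The local extensions in Theorem 5.1 agree on overlaps, because non-umbilic points are dense. By compactness, the cross field extends analytically to $\Sigma\setminus Q$ for a finite set $Q$. We include all the vertices in $Q$.

Let $e_1,e_2$ be a local positive orthonormal frame along the cross. The form $\varpi=\langle\nabla e_1,e_2\rangle$ does not change when the frame is rotated by $\pi/2$. So it is globally defined on $\Sigma\setminus Q$. It satisfies $d\varpi=-K\,dA$. Along $\partial\Sigma$ it equals $k_g\,ds$, because the cross contains the tangent line.

Remove a small neighborhood of each point of $Q$, apply Stokes' theorem, and let the neighborhoods shrink. This gives
$$\int_\Sigma K\,dA+\int_{\partial\Sigma}k_g\,ds=\sum_{q\in Q}\Delta_q.$$
By the Gauss–Bonnet formula and Theorem 5.1,
$$2\pi\chi(\Sigma)=\sum_{q\in Q\setminus\partial\Sigma}\Delta_q+\sum_{q\in Q\cap\partial\Sigma}(\Delta_q+\pi-\alpha_q)\le\frac\pi2\,V. \qquad\square$$

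**Corollary 5.3 (Theorem 1.1).** *A real analytic immersed disc that satisfies (1.1), and meets a sphere or a plane along its boundary at a constant angle in $(0,\pi)$, is a flat round disc or a spherical cap.*

*Proof.* The intersection is transverse, so $\partial\Sigma$ is a regular analytic curve. Every curve on a sphere or a plane is a line of curvature. By Joachimsthal's theorem, the constant angle condition makes $\partial\Sigma$ a line of curvature of $\Sigma$ as well.

Here $V=0$ and $\chi(\Sigma)=1$, so Corollary 5.2 forces $\Sigma$ to be totally umbilic. Thus $X$ is a local diffeomorphism into a sphere or a plane $S_0$. If $S_0$ is a plane, we add its point at infinity.

By transversality, $\partial\Sigma$ covers a round circle $\mathcal C\subset S_0$, say $k$ times. A collar of $\partial\Sigma$ is mapped to one side of $\mathcal C$. Attach to $\Sigma$ a disc that is mapped onto the other side as $\zeta\mapsto\zeta^k$. The result is a branched covering of $S_0$ by a sphere, of some degree $d\ge k$ and with total branching order $k-1$. The Riemann–Hurwitz formula gives
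$$2d-2=k-1\le d-1.$$
Hence $d=1$, and $X$ is a diffeomorphism onto one of the two closed discs of $S_0$ bounded by $\mathcal C$. $\square$

## References

[Al] A. D. Alexandrov, Sur les théorèmes d'unicité pour les surfaces fermées, *C. R. (Doklady) Acad. Sci. URSS* 22 (1939), 99–102.

[Ch] J. Choe, Sufficient conditions for constant mean curvature surfaces to be round, *Math. Ann.* 323 (2002), 143–156.

[DE] L. Damasceno, M. F. Elbert, Stable free boundary surfaces with constant extrinsic curvature in 3-dimensional space forms, arXiv:2305.01093.

[Es] J. M. Espinar, The spherical cap conjecture for immersed disks, arXiv:2609.24766.

[FM] R. Finn, J. McCuan, Vertex theorems for capillary drops on support planes, *Math. Nachr.* 209 (2000), 115–135.

[FS] A. Fraser, R. Schoen, Uniqueness theorems for free boundary minimal disks in space forms, *Int. Math. Res. Not.* (2015), 8268–8274.

[GM] J. A. Gálvez, P. Mira, Serrin's overdetermined problem for fully nonlinear nonelliptic equations, *Anal. PDE* 14 (2021), 1429–1442.

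[GMT] J. A. Gálvez, P. Mira, M. P. Tassi, Analytic saddle spheres in $\mathbb S^3$ are equatorial, arXiv:2303.17445.

[GX] M. Ghomi, C. Xiong, Nonnegatively curved hypersurfaces with free boundary on a sphere, arXiv:1707.03323.

[Lo] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS lecture notes, 1965.

[MM] Y. Martinez-Maure, Contre-exemple à une caractérisation conjecturée de la sphère, *C. R. Acad. Sci. Paris Sér. I* 332 (2001), 41–44.

[Mi] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, Princeton University Press, 1968.

[NZZ] L. Ni, W. Zhang, Y. Zhang, On questions of Pogorelov and Toponogov, arXiv:2606.29231.

[Ni] J. C. C. Nitsche, Stationary partitioning of convex bodies, *Arch. Rational Mech. Anal.* 89 (1985), 1–19.

[RS] A. Ros, R. Souam, On stability of capillary surfaces in a ball, *Pacific J. Math.* 178 (1997), 345–361.
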